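\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,microtype}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}{Question}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\KK}{\mathcal K}
\newcommand{\LL}{\mathcal L}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\win}{\operatorname{win}}

\title{The Rate of Convergence in the Kahn--Saks Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a finite poset $P$, let $\delta(P)$ be the largest value of
$\min(\PP(x\prec y),\PP(y\prec x))$, where $\prec$ is a uniform linear
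extension. Aires~\cite{A} proved the conjecture of Kahn and Saks that
$\delta(P)\to1/2$ as the width $w$ grows, with an error term involving a
five times iterated logarithm. We show that the worst-case error is
$(\log w)^{-\Theta(1)}$. It is at most $(\log w)^{-1/5+o(1)}$
(Theorem~\ref{thm:rate}), and it can exceed a fixed negative power of
$\log w$, even when almost all elements lie in one antichain
(Theorem~\ref{thm:lower}). In particular, no polynomial rate holds.
The upper bound comes from a stronger form of Aires's dichotomy between
pseudo antichains and pseudo insertors (Theorem~\ref{thm:main}). It has a
singly exponential threshold, and it assumes only that some element is
incomparable to many others.
\end{abstract}

\section{Introduction}
Let $P$ be a poset with $n$ elements, and let $\prec$ be chosen uniformly
from the linear orders that extend it; see~\cite{CP} for background. Put
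\[
 \delta(P)=\max_{x\ne y}\min\bigl(\PP(x\prec y),\PP(y\prec x)\bigr).
\]
We write $w(P)$ for the width of $P$ and $\pi(P)$ for its \emph{range}, the
largest number of elements incomparable to a single element. Thus
$\pi(P)\ge w(P)-1$. The letters $C,c$ denote positive absolute constants,
which may change from line to line.

The 1/3--2/3 Conjecture predicts that $\delta(P)\ge1/3$ unless $P$ is a
chain; see~\cite{KS,BFT,ACPP} for the general bounds. Kahn and
Saks~\cite{KS} conjectured that $\delta(P)\to1/2$ as $w(P)\to\infty$. After
partial results of Koml\'os~\cite{Ko} and of Aires and Kahn~\cite{AK}, this
was proved by Aires~\cite{A}. By a reduction in~\cite{AK2}, the same
conclusion holds when $\pi(P)\to\infty$. The only general rate we know of is
the one recorded at the end of~\cite{A}:
\[
 \delta(P)\ge1/2-O\bigl((\log\log\log\log\log w(P))^{-1/4}\bigr).
\]
Our first result removes four of these logarithms and replaces width by range.

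\begin{theorem}\label{thm:rate}
If $\pi(P)\ge16$, then
\[
 \delta(P)\ge\frac12-\frac{C\log\log\pi(P)}{(\log\pi(P))^{1/5}}.
\]
Consequently the same statement holds with $w(P)$ in place of $\pi(P)$.
\end{theorem}

As in~\cite{A}, the balanced pair comes from one of two larger
configurations. A set of $k$ elements is an \emph{$\ep$-pseudo antichain} if
the law of its order under $\prec$ is within total variation distance $\ep$
of uniform. A set $\{y,x_1,\dots,x_t\}$ is an \emph{$\ep$-pseudo insertor} if
the law of its order is within $\ep$ of the law obtained by placing $y$ in a
uniformly chosen one of the $t+1$ slots of $x_1\prec\dots\prec x_t$. The main
theorem of~\cite{A} says that sufficiently large width, in terms of
$k,t,\ep$, forces one of the two. We strengthen it as follows.

\begin{theorem}\label{thm:main}
Let $k\ge2$, $t\ge1$ and $0<\ep\le1/2$, and put $q=k^2/\ep$. If
\[
 \pi(P)>(qt)^{Cq^5\log^4q},
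\]
then $P$ contains at least one of the following:
\begin{enumerate}
\item an $\ep$-pseudo antichain of size $k$;
\item an $\ep$-pseudo insertor $\{y,x_1,\dots,x_t\}$ in which
$x_1<\dots<x_t$ is a chain of $P$.
\end{enumerate}
\end{theorem}

For $k=2$ and $t=1$, each alternative gives $\delta(P)\ge1/2-\ep$, and the
threshold is at most $\exp(C\ep^{-5}\log^5(2/\ep))$. This implies
Theorem~\ref{thm:rate}. Note that the threshold is polynomial in $t$. Large
range is also necessary, since for small $\ep$ the two alternatives force
$\pi(P)\ge k-1$ and $\pi(P)\ge t$, respectively.

One might hope that the error in Theorem~\ref{thm:rate} is really a negative
power of the width. It is not, even for posets of nearly full width.

\begin{theorem}\label{thm:lower}
For every sufficiently small $\ep>0$ there is a poset $P$ with
\[
 n\ge\exp(\ep^{-c}),\qquad w(P)=(1-o(1))n,\qquad\delta(P)<1/2-\ep,
\]
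where $o(1)\to0$ as $\ep\to0$.
\end{theorem}

Hence the least width $W(\ep)$ that forces $\delta(P)\ge1/2-\ep$ satisfies
\[
 \exp(\ep^{-c})\le W(\ep)\le\exp(\ep^{-5-o(1)}).
\]
The posets of Theorem~\ref{thm:lower} contain neither configuration of
Theorem~\ref{thm:main} when $t$ is odd. So the exponential dependence on a
power of $1/\ep$ cannot be avoided there either.

We take from~\cite{A} the idea that a poset without pseudo antichains has
small covering numbers in a natural metric. Section~\ref{sec:selection}
proves an efficient form of this. The main new step is a cut inequality,
Lemma~\ref{lem:cut}, which produces the chain of the insertor directly. It
replaces Sections~6 and~7 of~\cite{A}, including their use of Haqi's
inequality~\cite{H}. Theorem~\ref{thm:main} is proved in
Sections~\ref{sec:reduction} and~\ref{sec:main}, and
Theorem~\ref{thm:lower} in Section~\ref{sec:lower}.

We do not determine the exponent, and the constant $c$ given by our
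construction is small.
\begin{question}
Does $\log\log W(\ep)/\log(1/\ep)$ converge as $\ep\to0$? If so, to what?
\end{question}

\section{Basic Tools}\label{sec:tools}
Let $F$ be uniform in the order polytope
$\{z\in[0,1]^P:z_x\le z_y\text{ if }x<y\}$, and put $Z_x=(n+1)F(x)$. The
ranks $f(x)$ of the coordinates form a uniform linear extension. The sorted
coordinates of $Z$ are independent of $f$, and are distributed as $n$ sorted
uniform points of $[0,n+1]$.

Form $\hat P$ by adjoining a minimum $\hat0$ and a maximum $\hat1$, with
$Z_{\hat0}=f(\hat0)=0$ and $Z_{\hat1}=f(\hat1)=n+1$. For $x,y\in\hat P$ put
\[
 h(x)=\EE Z_x,\qquad\rho(x,y)=\EE|Z_x-Z_y|=\EE|f(x)-f(y)|.
\]
Then $\rho$ is a metric, and $\rho(x,y)\ge|h(x)-h(y)|$, with equality for
comparable elements. An \emph{edge} $xx'$ is a cover relation $x<x'$ of
$\hat P$. Its \emph{length} is $\rho(x,x')$.

The distances from one of $m$ distinct integers to the others sum to at least
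$(m^2-1)/4$. Hence
\begin{equation}\label{eq:ball}
 |\{x\in\hat P:\rho(x,y)\le r\}|\le4r+1.
\end{equation}
Given $f$, exchangeability of the spacings shows that the positive
differences $Z_x-Z_y$, $x\in P$, are distributed as an initial segment of $n$
sorted uniform points of $[0,n+1]$. So, as in~\cite{A},
\begin{equation}\label{eq:spacing}
 \sum_{x\in P}\PP(Z_x-Z_y\in I)\le|I|
 \qquad\text{for every interval }I\subset(0,\infty).
\end{equation}

Affine images of $Z$ are log-concave; we allow log-concave laws supported on
affine subspaces. A log-concave real variable $V$ that is not identically
zero satisfies
\begin{equation}\label{eq:lc}
 \PP(|V|\le u)\le\frac{3u}{\EE|V|},\qquad
 \PP(|V|>u\,\EE|V|)\le Ce^{-cu},\qquad\|V\|_2\le C\,\EE|V|.
\end{equation}
If $V$ is not constant, its density is at most $\sqrt{2/\Var V}$. See
\cite[Lemma~4.4]{AK} for the first bound and~\cite{LV} for the others. By the
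tail bound, any log-concave variables $V_1,\dots,V_m$ satisfy
\begin{equation}\label{eq:max}
 \EE\max_i|V_i|\le C\log(2m)\max_i\EE|V_i|.
\end{equation}

Shepp's XYZ inequality~\cite{Sh}, in the continuous form stated in
\cite[Section~2]{A}, gives
\begin{equation}\label{eq:xyz}
 \Var(Z_x-Z_z)\le\Var(Z_x-Z_y)+\Var(Z_y-Z_z)\qquad(x,y,z\in P).
\end{equation}

For $y\in P$, the coordinate $Z_y$ is uniform on an interval when the other
coordinates are given. Let $\win(y)$ be the expected length of this interval.
Then, with $x$ ranging over $\hat P$,
\begin{equation}\label{eq:win}
 \min_{x\ne y}\rho(x,y)\ge\frac{\win(y)}4,\qquad
 \EE\min_{x>y}(Z_x-Z_y)=\frac{\win(y)}2,\qquad
 w(P)\le\max_{y\in P}\win(y).
\end{equation}
The first two statements follow from conditional uniformity. The third
follows from \cite[Theorem~2.9]{AK}, which gives
$\sum_{y\in A}\win(y)\ge|A|^2$ for every antichain $A$.

Finally, let $Y$ be a log-concave vector in $\RR^N$, $N\ge2$, whose
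covariance matrix has operator norm at most $\sigma^2$. Klartag~\cite{Kl}
proved that $\Var\Psi(Y)\le C\sigma^2\log N\cdot\EE|\nabla\Psi(Y)|^2$ for all
smooth $\Psi$. By the theorem of Gromov and Milman~\cite{GM}, it follows that
centered $1$-Lipschitz functions of $Y$ have exponential tails at scale
$C\sigma\sqrt{\log N}$. Thus, for $1$-Lipschitz $\Psi_1,\dots,\Psi_m$,
\begin{equation}\label{eq:kls}
 \EE\max_i\bigl(\Psi_i(Y)-\EE\Psi_i(Y)\bigr)\le C\sigma\sqrt{\log N}\,\log(2m).
\end{equation}
The recent dimension-free Poincar\'e inequality (see~\cite{BKL}) would
improve only the power of $\log\log$ in our proof of Theorem~\ref{thm:rate}.

\section{Quantitative Koml\'os selection}\label{sec:selection}
The selection theorems of~\cite{Ko} and \cite[Theorem~8.1]{AK} do not assume
log-concavity. With that assumption we obtain a singly exponential bound.

\begin{theorem}\label{thm:selection}
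Let $k\ge2$, $0<\ep\le1/2$ and $q=k^2/\ep$. There is a number $D$ with
$1\le D\le Cq^5\log^4q$ for which the following holds. Let $\Lambda\ge1$, and
let $(V_x)_{x\in S}$ be a log-concave random vector with
\[
 1\le\|V_x-V_y\|_2\le\Lambda\quad(x\ne y),\qquad|S|>(4\Lambda)^D.
\]
Then the order of some $k$ distinct coordinates is within total variation
distance $\ep$ of uniform.
\end{theorem}

\begin{proof}
Put
\[
 Q=\lceil C_1q\rceil,\qquad\gamma=Q^{-4}\log^{-3}Q,\qquad D=6Q^5\log^4Q,
\]
where $C_1$ is a large absolute constant. The constants $C$ in this proof do
not depend on $C_1$.

\textbf{Stage 1: Recenter the variables.}
Work in the Euclidean space spanned by $1$ and the $V_x$, with inner product
$\langle X,Y\rangle=\EE XY$. Among closed balls of radius $R\ge1/4$, choose
one maximizing $|A|/R^D$, where $A$ is the set of $x$ with $V_x$ in the ball.
Some ball of radius $\Lambda$ contains every $V_x$, so $|A|>(4R)^D\ge1$.
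Thus $|A|\ge2$, and hence $R\ge1/2$.

Let $O$ be the center, and put $Y_x=(V_x-O)/R$ for $x\in A$. These variables
are jointly log-concave, have norm at most $1$, and are ordered in the same
way as the $V_x$. By maximality, a ball of radius $r\in[1/2,1]$ contains at
most $r^D|A|$ of them. For a unit vector $\theta$ and $0<s\le1/2$, those with
$\langle Y_x,\theta\rangle\ge s$ lie within $\sqrt{1-s^2}$ of $s\theta$.
Therefore
\begin{equation}\label{eq:cap}
 |\{x\in A:|\langle Y_x,\theta\rangle|\ge s\}|\le2e^{-Ds^2/2}|A|.
\end{equation}

Discard those $x$ with $\|Y_x\|_2\le3/4$ or $|\EE Y_x|\ge1/2$. By the ball
bound and by~\eqref{eq:cap} with $\theta=1$, at least half of $A$ remains.
Each remaining variable has variance at least $1/4$, and hence density at
most $3$. Its quantiles of orders $j/Q$, $1\le j<Q$, lie in
$[-\sqrt Q,\sqrt Q]$. Classify the variables by rounding these quantiles down
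to multiples of $1/Q$. There are at most $Q^{2Q}$ classes, and within a class
the distribution functions differ by at most $4/Q$.

Let $A'$ be a largest class. By~\eqref{eq:cap} with $s^2=\gamma$, every unit
vector $\theta$ satisfies
\[
 \frac1{|A'|}\sum_{x\in A'}\langle Y_x,\theta\rangle^2
 \le\gamma+4Q^{2Q}e^{-D\gamma/2}=\gamma+4Q^{-Q}\le2\gamma.
\]
Thus $\Sigma=|A'|^{-1}\sum_{x\in A'}Y_x\otimes Y_x$ has operator norm at most
$2\gamma$. Sample $N=\lceil\gamma^{-2}\rceil$ members of $A'$ with
replacement. The empirical average of $Y_x\otimes Y_x$ has mean squared
Hilbert--Schmidt distance at most $1/N$ from $\Sigma$. So we can fix a sample
$Y_1,\dots,Y_N$ for which this average has norm at most $3\gamma$. The Gram
matrix $(\EE Y_iY_j)$ then has norm at most $3\gamma N$, and so does the
covariance matrix of $Y=(Y_1,\dots,Y_N)$.

\textbf{Stage 2: Select nearly independent variables.}
Write $\LL(\cdot)$ for a law, and $W_1$ for Wasserstein distance with respect
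to the $\ell^1$ norm. Suppose we have chosen
$X=(Y_{j_1},\dots,Y_{j_{a-1}})$, where $a\le k$. Obtain $G$ from $X$ by
clipping each coordinate to $[-Q^2,Q^2]$ and rounding it to a multiple of
$Q^{-2}$. Then $G$ takes at most $(3Q^4)^k$ values, and
$\EE\|X-G\|_1\le2kQ^{-2}$.

For each value $g$ of $G$ and each $j$, Kantorovich duality gives a
$1$-Lipschitz function $\phi_{g,j}$ with
\[
 \EE\phi_{g,j}(Y_j)=0,\qquad
 \EE[\phi_{g,j}(Y_j)\mid G=g]=W_1\bigl(\LL(Y_j\mid G=g),\LL(Y_j)\bigr).
\]
The functions $\Psi_g(y)=N^{-1}\sum_j\phi_{g,j}(y_j)$ are
$N^{-1/2}$-Lipschitz. By~\eqref{eq:kls},
\[
 \frac1N\sum_j\EE\,W_1\bigl(\LL(Y_j\mid G),\LL(Y_j)\bigr)=\EE\Psi_G(Y)
 \le C\sqrt{\gamma\log N}\;k\log Q\le CkQ^{-2}.
\]
Choose $j_a$ whose term is at most the average. Then $\LL(X,Y_{j_a})$ is
within $CkQ^{-2}$ of $\LL(X)\otimes\LL(Y_{j_a})$ in $W_1$. After $k$ steps,
the triangle inequality gives a coupling with independent variables
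$Y'_1,\dots,Y'_k$ such that
\[
 \LL(Y'_a)=\LL(Y_{j_a}),\qquad\EE\sum_a|Y_{j_a}-Y'_a|\le Ck^2Q^{-2}.
\]
Outside an event of probability $Ck^2/Q$, this sum is less than $1/Q$ and all
$|Y'_a-Y'_b|$, $a\ne b$, exceed $1/Q$. The two tuples then have the same
strict order. In particular, for large $C_1$ the chosen variables come from
distinct members of $S$.

Finally, change the laws of $Y'_2,\dots,Y'_k$ to that of $Y'_1$, one at a
time. Given the other coordinates, an event determined by the order confines
$Y'_a$ to a union of at most $k$ intervals. Each change therefore alters its
probability by at most $8k/Q$. At the end the order is uniform. The total
error is at most $Ck^2/Q\le\ep$.
\end{proof}

The next lemma is a quantitative counterpart of \cite[Lemma~9]{A}.

\begin{lemma}\label{lem:cover}
Suppose $P$ has no $\ep$-pseudo antichain of size $k$, and let $r>0$ and
$\Lambda\ge1$. Every $B\subseteq\hat P$ of $\rho$-diameter at most
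$\Lambda r$ has a partition into at most $(C\Lambda)^D$ sets of diameter at
most $r$.
\end{lemma}
\begin{proof}
Let $S$ be a maximal $r/2$-separated subset of $B\cap P$. By~\eqref{eq:lc},
the variables $V_x=2Z_x/r$, $x\in S$, have mutual $L^2$ distances in
$[1,C\Lambda]$. Theorem~\ref{thm:selection} gives $|S|\le(C\Lambda)^D$.
Assign each element of $B\cap P$ to a nearest member of $S$, and put $\hat0$
and $\hat1$, if present, in parts of their own.
\end{proof}

\section{Reduction to nearly linear posets}\label{sec:reduction}
For a nonempty set $E$ of edges, put
\[
 T_E=\min_{xx'\in E}(Z_{x'}-Z_x),
\]
and call $1/\EE T_E$ the \emph{cost} of $E$. The following lemma says that
$\hat0$ cannot be cut off from $\hat1$ cheaply. It is related in spirit to
the antichain inequalities of~\cite{EHS} and \cite[Theorem~2.9]{AK}. Its
advantage is that a whole set of edges is charged only once.

\begin{lemma}[Cut inequality]\label{lem:cut}
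If every maximal chain of $\hat P$ uses an edge of $E_1\cup\dots\cup E_m$,
then
\[
 \sum_{j=1}^m\frac1{\EE T_{E_j}}\ge\frac n{n+1}.
\]
\end{lemma}
\begin{proof}
Write $T_j=T_{E_j}$, and let $s>0$ be small. Let $I$ be the set of elements
reachable from $\hat0$ by upward paths that avoid $\bigcup_jE_j$. Then
$\hat1\notin I$, and every edge $xx'$ with $x\in I$ and $x'\notin I$ belongs
to some $E_j$. On the event $\min_jT_j\ge s$, subtracting $s$ from all
coordinates outside $I$ therefore preserves every edge inequality. This
translates the event into the order polytope scaled to $[0,n+1-s]$. Hence
\begin{equation}\label{eq:shift}
 \sum_j\PP(T_j<s)\ge1-\Bigl(1-\frac s{n+1}\Bigr)^n.
\end{equation}

Each $T_j$ is a concave function of $Z$. By the Brunn--Minkowski inequality,
$S(u)=\PP(T_j\ge u)$ is log-concave, and $S(0)=1$. If $S(s)=e^{-as}$, then
$S(u)\le e^{-au}$ for $u\ge s$, so $\EE T_j\le s+1/a$. Consequently
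\[
 \PP(T_j<s)\le as\le\frac s{\EE T_j-s}.
\]
Insert this in~\eqref{eq:shift}, divide by $s$, and let $s\to0$.
\end{proof}

For $M\ge1$, call $P$ \emph{$M$-linear} if
\begin{enumerate}
\item[(i)] $\rho(y,z)\le|h(y)-h(z)|+M$ for all $y,z\in P$, and
\item[(ii)] each $y\in P$ is the lower end of an edge of length at most $M$,
and also the upper end of one.
\end{enumerate}

\begin{lemma}\label{lem:linear}
If $P$ contains neither configuration of Theorem~\ref{thm:main}, then $P$ is
$M$-linear for some $M\le(qt)^{CD}$.
\end{lemma}
\begin{proof}
Put $\eta=\ep/(t+1)$. Say that an edge $xx'$ \emph{catches} $y\in P$ if
\[
 \PP(Z_x\le Z_y\le Z_{x'})\ge\eta.
\]
In particular, every edge containing $y$ catches $y$.

We first show that every maximal chain has an edge catching $y$. Otherwise
the chain avoids $y$, and $\PP(Z_y<Z_x)$ increases from $0$ to $1$ in steps
smaller than $\eta$ as $x$ climbs it. For $1\le i\le t$, let $x_i$ be the
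first element at which this probability is at least $i/(t+1)$. These elements
are distinct and lie in $P$. Each of their $t+1$ slots receives $y$ with
probability within $\eta$ of $1/(t+1)$. This gives the second configuration,
contrary to hypothesis.

Suppose $xx'$ has length $L$ and catches $y$. By Markov's inequality, with
probability at least $\eta/2$ both $Z_x$ and $Z_{x'}$ are within $2L/\eta$ of
$Z_y$. The first bound in~\eqref{eq:lc} gives
\begin{equation}\label{eq:catch}
 \rho(x,y),\ \rho(x',y)\le12L/\eta^2.
\end{equation}

Fix $y$ and a large $r$, and consider the edges that catch $y$ and have
length in $[r,2r)$. By~\eqref{eq:catch} and Lemma~\ref{lem:cover}, their
endpoints can be partitioned into at most $(C\eta^{-2}\log r)^D$ parts of
diameter at most $c_0r/\log r$. Here $c_0$ is a small absolute constant.
By~\eqref{eq:ball}, each part $B$ has at most $r$ elements.
So~\eqref{eq:max} gives, for a suitable $c_0$,
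\[
 \EE\max_{x\in B}|Z_x-Z_b|\le r/4\qquad(b\in B).
\]
Group the edges according to the parts $B,B'$ containing their lower and
upper ends. If $E$ is a group and $bb'\in E$, then
\[
 \EE T_E\ge\EE(Z_{b'}-Z_b)-\EE\max_{x\in B}|Z_x-Z_b|
 -\EE\max_{x'\in B'}|Z_{x'}-Z_{b'}|\ge r/2.
\]
Since $\log r\le8Dr^{1/(8D)}$, the groups have total cost at most
\[
 \frac2r(C\eta^{-2}\log r)^{2D}\le2(8CD\eta^{-2})^{2D}r^{-3/4}\le r^{-1/2},
\]
provided $r\ge r_0:=(D/\eta)^{C'D}$ with $C'$ a large absolute constant. Sum
over $r=2^ir_0$, $i\ge0$. The edges of length at least $r_0$ that catch $y$
are thus divided into groups of total cost at most $4r_0^{-1/2}<1/4$.

Now take $y,z\in P$, possibly equal. Their groups together cost less than
$1/2$. By Lemma~\ref{lem:cut}, some maximal chain avoids all these groups.
It still has an edge catching $y$ and an edge catching $z$, and both must be
shorter than $r_0$. Put $W=12r_0/\eta^2$. By~\eqref{eq:catch}, the chain
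contains elements $y'\ne y$ and $z'$ with $\rho(y,y'),\rho(z,z')\le W$. Since
$y'$ and $z'$ are comparable or equal,
\[
 \rho(y,z)\le2W+|h(y')-h(z')|\le4W+|h(y)-h(z)|.
\]

The existence of $y'$ and~\eqref{eq:win} also give $\win(y)\le4W$ for every
$y$, and hence $w(P)\le4W$. Thus $y$ has at most $4W$ upper covers in
$\hat P$. By~\eqref{eq:win} and Markov's inequality, with probability at
least $1/2$ one of them satisfies $Z_x-Z_y\le4W$. Some fixed upper cover $x$
does so with probability at least $1/(8W)$, and~\eqref{eq:lc} gives
$\rho(x,y)\le96W^2$. Lower covers are symmetric. So we may take $M=96W^2$,
and the stated bound follows from $D/\eta\le(qt)^C$.
\end{proof}

The bound $w(P)\le4W$ already proves Theorem~\ref{thm:main} with width in
place of range.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}
Since $D\le Cq^5\log^4q$, Theorem~\ref{thm:main} follows from
Lemma~\ref{lem:linear} and the next lemma. Its proof deforms a filter slowly,
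in the manner of the Mermin--Wagner arguments of statistical mechanics. A
qualitative passage from large range to large fluctuations was obtained by
other means in~\cite{AK2}.

\begin{lemma}\label{lem:range}
If $P$ is $M$-linear, then $\pi(P)\le CM^3$.
\end{lemma}
\begin{proof}
Put $H=\lceil C_2M\rceil$, where $C_2$ is a large absolute constant. By (i)
and~\eqref{eq:ball}, it is enough to show that the heights of incomparable
elements differ by less than $60H^3$. Suppose instead that $y,z$ are
incomparable and $h(z)-h(y)\ge60H^3$.

Let $U=\{u\in P:u>y\}$, and let $\mathcal G$ be the event $n+1-Z_y>2H^3$.
By~\eqref{eq:lc}, $\PP(\mathcal G)\ge9/10$. For $0\le j\le H$ put
\[
 N_j=\mathbf1_{\mathcal G}\,|\{u\in U:jH^2<Z_u-Z_y\le(j+1)H^2\}|.
\]
By~\eqref{eq:spacing}, $0\le\EE N_j\le H^2$. Hence some $j<H$ has
$\EE N_{j+1}-\EE N_j\le H$. Put
\[
 b=(j+1)H^2,\qquad\psi(s)=\max(0,H-|s-b|/H).
\]
Let $T$ be the identity off $\mathcal G$. On $\mathcal G$, let $T$ replace
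$Z_u$ by $Z_u+\psi(Z_u-Z_y)$ for each $u\in U$.

For fixed $Z_y$, the map $s\mapsto s+\psi(s-Z_y)$ is strictly increasing and
moves no point down. On $\mathcal G$ it fixes $n+1$. Since $U$ is a filter
and $Z_y$ is unchanged, $T$ maps the scaled order polytope injectively into
itself. Its Jacobian
\[
 \mathcal J=(1+1/H)^{N_j}(1-1/H)^{N_{j+1}}
\]
therefore has $\EE\mathcal J\le1$. Using $\log(1+s)\ge s-s^2$ for
$|s|\le1/2$, we also have $\EE\log\mathcal J\ge-3$. The positive part of
$\log\mathcal J$ has mean at most $1$, so its negative part has mean at most
$4$. Thus $\PP(\mathcal J\ge e^{-40})\ge9/10$.

Climb from $y$ along edges of length at most $M$ to an element $u\in U$ with
$h(u)-h(y)\in[b-M,b]$. By~\eqref{eq:lc}, the increment along an edge of
length $L$ has variance at most $CL^2$. So~\eqref{eq:xyz} gives
$\Var(Z_u-Z_y)\le CMH^3$, and for large $C_2$,
\[
 \PP(|Z_u-Z_y-b|\le H^2/2)\ge9/10.
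\]
Similarly, descend from $z$ to an element $v\le z$ with
$h(v)-h(y)\in[b,b+M]$. Then $v\notin U$, because $y\not<z$. By (i),
$\rho(u,v)\le3M$, so $\PP(|Z_u-Z_v|\le30M)\ge9/10$.

Let $\mathcal E$ be the intersection of these four events. Then
$\PP(\mathcal E)\ge1/2$, and so $\PP(T(\mathcal E))\ge e^{-40}/2$. On
$\mathcal E$, the map $T$ raises $Z_u$ by at least $H/2$ and fixes $Z_v$.
Hence
\[
 3M\ge\rho(u,v)\ge\tfrac12e^{-40}(H/2-30M),
\]
which is false when $C_2$ is large.
\end{proof}

\section{Counterexamples to a polynomial rate}\label{sec:lower}
We prove Theorem~\ref{thm:lower} by attaching exponentially many small posets
to one chain. Each small poset stores a codeword in its points of attachment,
and the law of every one of its elements depends slightly on that codeword.
In Stages 2--5 the points of attachment are fixed real numbers. Stage~6
builds a chain that holds them in place.

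\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $\ell$ be a large integer, and put
\[
 J=16\ell^3,\qquad K=6J,\qquad s=2K,\qquad
 \KK=\{\pm1,\dots,\pm K\},\qquad\la=K^{-C_0}.
\]
In this proof $a,b,c$ denote members of $\KK$. We write $O^*(r)$ for a
number, vector or signed measure of size at most $K^Cr$, where $C$ does not
depend on $C_0$. For measures, size means the total variation norm
$\|\cdot\|$. The absolute constant $C_0$ is taken large enough that one factor
of $\la$ outweighs all the powers of $K$ that occur.

\textbf{Stage 1: Choose a code.}
We assign to each $u\in\{0,1\}^\ell$ a sequence of \emph{letters}
$(\alpha_j(u),\beta_j(u))\in\{(\pm1,0),(0,\pm1)\}$, $1\le j\le J$. We require
that, for all $u\ne v$, the integers
$S_i=\sum_{j>i}(\alpha_j(u)\beta_j(v)-\beta_j(u)\alpha_j(v))$ satisfy
\begin{equation}\label{eq:code}
 S_0+S_i\ne0\qquad(0\le i\le J).
\end{equation}
The case $i=J$ says that $S_0\ne0$.

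We use prefix fingerprints, as in the standard randomized protocols for
comparing two integers. Give each $j$ a level $d\in\{1,\dots,\ell\}$, using
each level $16\ell^2$ times. Choose independent uniform signs
$\chi_j(\cdot)$, one for each $j$ and each binary string of length $d-1$. The
$j$th letter of $u$ is $\chi_j(u_{<d})\,(1-u_d,u_d)$. The $j$th term of $S_0$
is then
\[
 \chi_j(u_{<d})\chi_j(v_{<d})(v_d-u_d).
\]
Its mean is $v_d-u_d$ if $d$ is the first place where $u$ and $v$ differ, and
zero otherwise. Thus $S_0+S_i$ is a sum of $J$ independent terms in $[-2,2]$,
and its mean has absolute value at least $16\ell^2$. By Hoeffding's
inequality it vanishes with probability at most $e^{-2\ell}$. Since
$4^\ell(J+1)e^{-2\ell}<1$, some choice of signs satisfies~\eqref{eq:code}.

\textbf{Stage 2: Compute first variations.}
For $\tau\in[0,2K\la]^{\KK}$, put $I_c=[\tau_c,1]$ if $c>0$ and
$I_c=[0,1-\tau_c]$ if $c<0$. Let
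\[
 \Pi_\tau=\{(x,x',(y_c)_{c\in\KK}):\
 0\le x\le y_c\le x'\le1\text{ and }y_c\in I_c\text{ for all }c\}.
\]
We call the $y_c$ \emph{leaves}. For a coordinate $e$, let $\mu_e^\tau$ be
the $e$-marginal of Lebesgue measure on $\Pi_\tau$, without normalization.
Let $\nu_{e,c}^\tau$ be the $e$-marginal of Lebesgue measure on the facet
where $y_c=\tau_c$ (if $c>0$) or $y_c=1-\tau_c$ (if $c<0$). In subscripts we
abbreviate $y_a$ to $a$. By Fubini's theorem,
\begin{equation}\label{eq:fubini}
 \text{changing $\tau_c$ alone changes $\mu_e^\tau$ by }
 -\int\nu_{e,c}^\tau\,d\tau_c.
\end{equation}
For $e\ne y_c$ we have
$\nu_{e,c}^{\tau'}-\nu_{e,c}^\tau=O^*(\|\tau'-\tau\|_\infty)$. Indeed, in the
coordinates other than $y_c$, the two facets differ only inside $O(K)$ slabs
of that thickness.

The reflection $y\mapsto1-y$ interchanges $x$ with $x'$ and $c$ with $-c$, so
it suffices to describe the facets with $c>0$. Up to a set of measure
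$O^*(\la^2)$, such a facet is the product
\begin{equation}\label{eq:product}
 \{0\le x\le\tau_c\}\times\{0\le y_b\le x'\le1\text{ for all }b\ne c\},
\end{equation}
whose volume is $\tau_c/s$. Identify densities with measures, and put
$A(y)=(1-y^{s-1})/(s-1)$. Up to errors $O^*(\la^2)$,
\begin{equation}\label{eq:facets}
 \nu_{x,c}^\tau=\tfrac1s\mathbf1_{[0,\tau_c]},\qquad
 \nu_{x',c}^\tau=\tau_c\,y^{s-1},\qquad
 \nu_{a,c}^\tau=\tau_cA\quad(a\ne c).
\end{equation}
Every facet has measure $O^*(\la)$, so $\mu_a^\tau=\mu+O^*(\la^2)$, where
$\mu$ is the common marginal of the leaves at $\tau=0$. The measure $\mu$ is
symmetric about $1/2$, has density at most $1$, and has mass
$V=1/((s+1)(s+2))$.

For signed measures on the line, define
\[
 \omega(\sigma,\sigma')=\iint\sgn(z-y)\,\sigma(dy)\,\sigma'(dz).
\]
This form is antisymmetric, changes sign under reflection, and satisfies
$|\omega(\sigma,\sigma')|\le\|\sigma\|\|\sigma'\|$. For any reference measure
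$\sigma^*$,
\begin{equation}\label{eq:split}
 \omega(\sigma,\sigma')=\omega(\sigma^*,\sigma')-\omega(\sigma^*,\sigma)
 +\omega(\sigma-\sigma^*,\sigma'-\sigma^*).
\end{equation}

Put $\theta=\omega(A,\mu)$ and $\kappa=V/s-\theta$. Since $A$ is decreasing
and $\mu$ is symmetric, $\theta\ge0$. The constant term of $A$ contributes
nothing to $\theta$, so $\theta\le V/(s(s-1))$ and $\kappa\ge V/(2s)$. The
measure $\nu_{a,a}^\tau$ is an atom of mass $\tau_a/s+O^*(\la^2)$, located
within $2K\la$ of $0$ if $a>0$ and of $1$ if $a<0$. Together
with~\eqref{eq:facets}, this gives
\[
 \omega(\nu_{a,c}^\tau,\mu)
 =\sgn(c)\,\tau_c\,(\theta+\kappa\mathbf1_{a=c})+O^*(\la^2).
\]
Change the thresholds one at a time, using~\eqref{eq:fubini}. For any
$\mu'=\mu+O^*(\la^2)$ we obtain
\begin{equation}\label{eq:first}
 \omega(\mu',\mu_a^{\tau'}-\mu_a^\tau)
 =\kappa\zeta_a+\theta\sum_c\zeta_c+O^*(\la^2\|\tau'-\tau\|_\infty),
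 \qquad\zeta_c=\sgn(c)\frac{\tau_c'^{\,2}-\tau_c^2}2.
\end{equation}

\textbf{Stage 3: Choose the thresholds.}
Let
\[
 p=(1,-3,2,2,-3,1),\qquad p'=(-2,10,-20,20,-10,2).
\]
Both are combinations of the two shifts of $(1,-4,6,-4,1)$. So both
annihilate every polynomial of degree at most three evaluated at six
consecutive integers.

For $1\le j\le J$, let \emph{block $j$} be $(6j-5,\dots,6j)$, and let
\emph{block $-j$} be $(-(6j-5),\dots,-6j)$. Define $\xi(u)\in\ZZ^{\KK}$ to be
$\alpha_j(u)p+\beta_j(u)p'$ on block $j$, and $\alpha_j(u)p-\beta_j(u)p'$ on
block $-j$. In each position the four entries of $\pm p,\pm p'$ are distinct.
Thus $\xi_a(u)$ determines $\xi(u)$ on the whole block containing $a$.

Put $\tau_c^\circ=|c|\la$ and $\bar\tau(u)=\tau^\circ+\la^3\xi(u)$. We define
reference measures $\mu^*_{e,u}$ as follows. For $e\in\{x,x'\}$, take
$\mu_e^{\tau^\circ}$. For a leaf $y_a$, take $\mu_a^\tau$ with $\tau$ equal
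to $\bar\tau(u)$ on the block containing $a$, and to $\tau^\circ$ elsewhere.
We claim that there are thresholds $\tau(u)$ with
\begin{equation}\label{eq:tune}
 \|\tau(u)-\bar\tau(u)\|_\infty\le\la^5,\qquad
 \omega(\mu^*_{a,u},\mu_a^{\tau(u)})\in\la^7\ZZ\quad(a\in\KK).
\end{equation}

For $\zeta$ in the cube $[-\la^6/2,\la^6/2]^{\KK}$, define $\tau>0$ by
$\zeta_c=\sgn(c)(\tau_c^2-\bar\tau_c(u)^2)/2$. Then
$\|\tau-\bar\tau(u)\|_\infty\le\la^5$. Put
$\Psi(\zeta)=(\omega(\mu^*_{a,u},\mu_a^\tau))_{a\in\KK}$.
By~\eqref{eq:first},
\[
 \Psi(\zeta)=\Psi(0)+L\zeta+O^*(\la^7),\qquad
 L=\kappa\,\mathrm{Id}+\theta\mathbf1\mathbf1^{\mathsf T},
\]
and $L^{-1}$ has operator norm at most $1/\kappa=O^*(1)$. Let $\psi$ be a
point of $\la^7\ZZ^{\KK}$ nearest to $\Psi(0)$. The continuous map
$\zeta\mapsto\zeta-L^{-1}(\Psi(\zeta)-\psi)$ has values $O^*(\la^7)$, so it
maps the cube into itself. By Brouwer's theorem it has a fixed point. There
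$\Psi(\zeta)=\psi$, which proves~\eqref{eq:tune}.

\textbf{Stage 4: Compute the bilinear term.}
Put $\sigma_{e,u}=\mu_e^{\tau(u)}-\mu^*_{e,u}$. We claim that, for $u\ne v$,
\begin{align}
 \omega(\sigma_{e,u},\sigma_{e,v})&=\frac{20S_0}{s^2}\la^8+O^*(\la^9)
 &&(e\in\{x,x'\}),\label{eq:ends}\\
 \omega(\sigma_{a,u},\sigma_{a,v})
 &=\frac{19(S_0+S_i)}{3(s-1)^2}\la^{10}+O^*(\la^{11})
 &&(a\text{ in block }\pm i).\label{eq:leaves}
\end{align}
In this stage, $\nu_{e,c}$ and $I_c$ are taken at $\tau^\circ$.
By~\eqref{eq:fubini} and the estimate following it,
\begin{equation}\label{eq:linearize}
 \sigma_{e,u}=-\la^3\sum_c\xi_c(u)\nu_{e,c}+O^*(\la^6),
\end{equation}
where the sum omits the block containing $a$ if $e=y_a$. The passage from
$\bar\tau(u)$ to $\tau(u)$ is absorbed in the error, since facets have
measure $O^*(\la)$.

Let $B$ be a positive block, carrying $\xi\in\{\pm p,\pm p'\}$. Put
\[
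 g_\xi(y)=\sum_{c\in B}\xi_c\mathbf1_{y<c},\qquad
 G_\xi(y)=\sum_{c\in B}\xi_c\min(y,c).
\]
Since $\xi$ annihilates quadratics, both functions vanish outside
$[\min B,\max B]$ and have integral zero. By~\eqref{eq:facets},
\begin{equation}\label{eq:block-ends}
 \sum_{c\in B}\xi_c\nu_{x,c}=\tfrac1sg_\xi(y/\la)+O^*(\la^2),\qquad
 \sum_{c\in B}\xi_c\nu_{x',c}=O^*(\la^2).
\end{equation}
For a leaf $y_a$ with $a\notin B$, we need the finer estimate
\begin{equation}\label{eq:block-leaf}
 \sum_{c\in B}\xi_c\nu_{a,c}
 =\frac{\la}{s-1}\mathbf1_{I_a}(y)\,G_\xi(y/\la)+O^*(\la^3).
\end{equation}

To prove it, write the density of $\nu_{a,c}$ at $y\in I_a$ as
\[
 \int_0^{\min(y,c\la)}\int_{\max(y,c\la)}^1\
 \prod_{b\ne a,c}|I_b\cap[x,x']|\ dx'\,dx.
\]
For either sign of $b$, the factor $|I_b\cap[x,x']|$ equals
$x'-\max(x,b\la)$ when $K\la\le x'\le1-K\la$. For other $x'$ it differs from
this by $O^*(\la)$. The inner integral is therefore
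\[
 A(y)-\frac{1-y^{s-2}}{s-2}\sum_{b\ne a,c}\max(x,b\la)+O^*(\la^2).
\]
For $y\le K\la$, the density is thus $\min(y,c\la)/(s-1)+O^*(\la^2)$. The
error integrates to $O^*(\la^3)$ over this range. For $y>K\la$, the density
is
\[
 c\la A(y)-\la^2\,\frac{1-y^{s-2}}{s-2}
 \sum_{b\ne a,c}\int_0^c\max(x,b)\,dx+O^*(\la^3).
\]
The last integral is $c^2/2$ for $b<0$, is $(b^2+c^2)/2$ for $0<b\le c$, and
is $bc$ for $b>c$. Its sum over all $b\in\KK$ is a cubic polynomial in $c$.
The omitted terms $b=c$ and $b=a$ are polynomials of degree at most two on
$B$, because $B$ lies on one side of $a$. So $\xi$ annihilates the main terms
for $y>K\la$, and~\eqref{eq:block-leaf} follows.

On the five unit cells between the points of $B$, the functions $g_p$ and
$g_{p'}$ take the values $(-1,2,0,-2,1)$ and $(2,-8,12,-8,2)$. The functions
$G_p$ and $G_{p'}$ are combinations of the hats $\max(0,1-|y-c|)$ at the four
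interior points of $B$, with coefficients $(-1,1,1,-1)$ and $(2,-6,6,-2)$.
The value of $\omega$ on a cell and a later cell is $1$. On a hat and a later
hat it is $11/12$ if they are consecutive, and $1$ otherwise. Hence
\[
 \omega(g_p,g_{p'})=20,\qquad\omega(G_p,G_{p'})=8-\tfrac{20}{12}=\tfrac{19}3.
\]

Now insert~\eqref{eq:block-ends}, \eqref{eq:block-leaf} and their reflections
in~\eqref{eq:linearize}. Main terms from different blocks have mass zero and
lie in disjoint intervals, so $\omega$ vanishes between them. A block $\pm j$
with a nonzero main term contributes
$\alpha_j(u)\beta_j(v)-\beta_j(u)\alpha_j(v)$, multiplied by $20\la^8/s^2$
for $x$ or $x'$, and by $19\la^{10}/(3(s-1)^2)$ for a leaf. On negative
blocks, the sign from reflection cancels the sign in the definition of
$\xi(u)$. For $x$ the positive blocks contribute, and for $x'$ the negative
ones. For a leaf in block $\pm i$, all blocks of the opposite sign
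contribute, together with the blocks of its own sign having $j>i$. This
proves~\eqref{eq:ends} and~\eqref{eq:leaves}.

\textbf{Stage 5: Check that every pair is biased.}
Let $\tilde\tau(u)$ be $\tau(u)$ rounded to multiples of $\la^{12}$. By the
pigeonhole principle, there is a set $\mathcal U$ of $m\ge\la^C2^\ell$ words
with two properties. First, $\tilde\tau_K(u)$ and $\tilde\tau_{-K}(u)$ are
constant on $\mathcal U$. Second, for $e\in\{x,x'\}$, the number
$\omega(\mu_e^{\tau^\circ},\mu_e^{\tau(u)})$ varies by at most $\la^9$ on
$\mathcal U$.

Take independent uniform points of the polytopes $\Pi_{\tau(u)}$,
$u\in\mathcal U$. We claim that any two distinct coordinates $e,e'$ of this
family satisfy
\begin{equation}\label{eq:bias}
 |\PP(e<e')-1/2|\ge\la^{11}.
\end{equation}
As $\ell\to\infty$, the laws of $x$, of a leaf, and of $x'$ tend to the atom
at $0$, the uniform law, and the atom at $1$. This settles pairs of different
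kinds.

For two leaves $y_a,y_b$ of one polytope, the integral
$\int_{\Pi_\tau}\sgn(y_b-y_a)$ vanishes at $\tau=0$. By~\eqref{eq:product},
its derivative in $\tau_c$ is
$\sgn(c)(\tau_c/s)(\mathbf1_{c=b}-\mathbf1_{c=a})+O^*(\la^2)$. At $\tau(u)$
it therefore equals $(b|b|-a|a|)\la^2/(2s)+O^*(\la^3)$, which
gives~\eqref{eq:bias}.

In the remaining cases $e$ and $e'$ belong to different words $u$ and $v$.
Put $\Omega=\omega(\mu_e^{\tau(u)},\mu_{e'}^{\tau(v)})$. Both measures have
mass at most $1$, so the left side of~\eqref{eq:bias} is at least
$|\Omega|/2$.
\begin{enumerate}
\item Let $e=y_a$ and $e'=y_b$ with $a\ne b$. Use~\eqref{eq:split} with
reference $\mu$, and~\eqref{eq:first} with $\tau=0$. This gives
$\Omega=\kappa(b|b|-a|a|)\la^2/2+O^*(\la^3)$.
\item Let both be $y_a$, with $\xi_a(u)\ne\xi_a(v)$. Use~\eqref{eq:first}
with $\tau=\tau(u)$, $\tau'=\tau(v)$ and $\mu'=\mu_a^{\tau(u)}$. Here
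$\zeta_c=c(\xi_c(v)-\xi_c(u))\la^4+O^*(\la^6)$, and the main terms sum to
zero on each block. So
$\Omega=\kappa a(\xi_a(v)-\xi_a(u))\la^4+O^*(\la^5)$.
\item Let both be $y_a$, with $\xi_a(u)=\xi_a(v)$. Then
$\mu^*_{a,u}=\mu^*_{a,v}$. By~\eqref{eq:split} and~\eqref{eq:tune}, $\Omega$
is an integer multiple of $\la^7$ plus the quantity~\eqref{eq:leaves}.
By~\eqref{eq:code}, that quantity has absolute value between $\la^{10}/s^2$
and $\la^7/2$. So $|\Omega|\ge\la^{10}/s^2$.
\item Let both be $x$, or both be $x'$. By~\eqref{eq:split}, \eqref{eq:ends}
and the choice of $\mathcal U$, we have $\Omega=20S_0\la^8/s^2+O^*(\la^9)$,
where $S_0\ne0$.
\end{enumerate}
This proves~\eqref{eq:bias}. Moving all thresholds by at most $2\la^{12}$
changes each comparison probability by $O^*(\la^{12})$, which is less than
$\la^{11}/2$.

\textbf{Stage 6: Hold the thresholds in place with a chain.}
List the distinct numbers $\tilde\tau_c(u)$ for $c>0$ and $1-\tilde\tau_c(u)$
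for $c<0$, over all $u\in\mathcal U$, as $r_1<\dots<r_N$. Put $r_0=0$,
$r_{N+1}=1$ and $d_i=r_{i+1}-r_i$. Then $d_i\ge\la^{12}$ and
$N\le\la^{-12}$. Let $r_{i_0}$ be the last of these numbers below $1/2$.

We now define $P$. Start with a chain having marked elements $z_1<\dots<z_N$.
It has $n_i$ further elements between $z_i$ and $z_{i+1}$, with $n_0$ below
$z_1$ and $n_N$ above $z_N$; the $n_i$ are chosen below. For each
$u\in\mathcal U$, add a copy of the poset with relations $x<y_c<x'$,
$c\in\KK$. If the threshold of $y_c$ corresponds to $r_i$, impose $z_i<y_c$
when $c>0$, and $y_c<z_i$ when $c<0$. Take the transitive closure. All
relations from the chain to the copies start at or below $z_{i_0}$, and all
relations from the copies to the chain end above it. Hence $P$ is a poset,
and its $sm$ leaves form an antichain.

Given $(F(z_i))_i=r'$, the copies are independent and uniform on the
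polytopes with the corresponding thresholds. Let $\Phi(r')$ be the product of
their volumes. It is log-concave by the Brunn--Minkowski inequality. The
density $\varrho$ of $(F(z_i))_i$ is proportional to
\[
 \Phi(r')\prod_{i=0}^N(r'_{i+1}-r'_i)^{n_i}
 \qquad(0=r'_0<r'_1<\dots<r'_{N+1}=1).
\]
Define $\varphi_0,\dots,\varphi_N$ and $n_0,\dots,n_N$ by
\[
 \varphi_{i_0}=0,\qquad\varphi_i-\varphi_{i-1}=\partial_i\log\Phi(r),\qquad
 n_i=\lceil\varphi_id_i\rceil.
\]
The derivative is nonpositive for $i\le i_0$ and nonnegative for $i>i_0$. Its
absolute value is a sum of ratios of facet volume to polytope volume, one for
each leaf attached to $z_i$. Every copy is attached to both $z_{i_0}$ and
$z_{i_0+1}$. So~\eqref{eq:product} gives
\[
 m\la\le\varphi_i=O^*(m)\qquad(i\ne i_0).
\]
Since $\sum_{i\ne i_0}d_i\le4K\la$, the chain has at most
$2N+1+O^*(m\la)=o(m)$ elements. Thus $n=(s+2+o(1))m$ and $w(P)=(1-o(1))n$.

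Put $t_i=(r'_{i+1}-r'_i)/d_i\le\la^{-12}$. Concavity and summation by parts
give
\[
 \log\Phi(r')-\log\Phi(r)\le\sum_{i=1}^N(\varphi_i-\varphi_{i-1})(r'_i-r_i)
 =-\sum_{i=0}^N\varphi_id_i(t_i-1).
\]
Therefore
\[
 \log\frac{\varrho(r')}{\varrho(r)}
 \le-\sum_{i\ne i_0}\varphi_id_i(t_i-1-\log t_i)+12(N+1)\log(1/\la).
\]
If $\|r'-r\|_\infty>\la^{12}$, then summing gaps from $0$ or from $1$ shows
that $|t_i-1|>\la^{12}$ for some $i\ne i_0$. The last sum is then at least
$m\la^{37}/4$. Also $\varrho\le n^N$, because $\varrho$ is a mixture of joint
densities of $N$ uniform order statistics. Hence
\[
 \PP\Bigl(\max_i|F(z_i)-r_i|>\la^{12}\Bigr)
 \le n^N\la^{-12(N+1)}e^{-m\la^{37}/4}\le\la^{12}.
\]
The last step holds because $m$ is exponential in $\ell$, while $N$, $\log n$
and $1/\la$ are bounded by polynomials in $\ell$.

By Stage~5, any two elements outside the chain now have comparison
probability at distance at least $\la^{11}/2-\la^{12}>\la^{12}$ from $1/2$.
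Two chain elements are comparable. Outside the exceptional event, the chain
up to $z_{i_0}$ lies in $[0,2K\la]$, and the rest lies in $[1-2K\la,1]$,
since $n_{i_0}=0$. An element of a copy falls in these intervals with
probability $O^*(\la)$. So its order relative to a given chain element is
fixed with probability $1-o(1)$.

We conclude that $\delta(P)<1/2-\la^{12}$. Given a small $\ep$, take the
largest $\ell$ with $\la^{12}\ge\ep$. As $\la=(96\ell^3)^{-C_0}$, this $\ell$
is at least a fixed positive power of $1/\ep$. Since $n\ge m\ge e^{\ell/2}$,
the theorem follows.
\end{proof}

\end{document}
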